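\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fr}{\mathcal{F}}
\newcommand{\Ideal}{\mathcal{I}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Sk}{\mathcal{A}}
\newcommand{\Let}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\slie}{\mathfrak{sl}}
\newcommand{\eop}{\hfill$\square$\medskip}

\title{Idempotent Rings of Weight Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ring $R$ is idempotent if $R^2=R$. Monod, Ozawa and Thom asked whether every finitely generated idempotent ring is generated by one element as a two-sided ideal. This is the ring version of the Wiegold problem. We show that the answer is negative. The counterexample is given by explicit generators and relations, and it works over the integers and over every field of characteristic zero. It can be replaced by a finitely presented ring whose defining relations have no overlaps. We also construct, over an arbitrary field, a finitely presented perfect Lie algebra which is not generated by one element as an ideal.

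\medskip
\noindent{\bf R\'esum\'e.}
Un anneau $R$ est dit idempotent si $R^2=R$. Monod, Ozawa et Thom ont demand\'e si tout anneau idempotent de type fini est engendr\'e par un seul \'el\'ement en tant qu'id\'eal bilat\`ere. Nous montrons que la r\'eponse est n\'egative, sur les entiers et sur tout corps de caract\'eristique nulle, m\^eme pour les anneaux de pr\'esentation finie. Nous construisons aussi, sur un corps quelconque, une alg\`ebre de Lie parfaite de pr\'esentation finie qui n'est pas engendr\'ee par un seul \'el\'ement en tant qu'id\'eal.
\end{abstract}

\section{Introduction}\label{intro}

A finitely generated commutative ring $R$ with $R^2=R$ has an identity element, by Nakayama's lemma. In particular, one element generates it as an ideal. For non-commutative rings the first statement is false, and the status of the second one has been unclear.

This paper answers the following question of Monod, Ozawa and Thom \cite{MOT}:
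\medskip

\centerline{\it ``is every finitely generated idempotent ring singly generated as an ideal?''}

\medskip
\noindent
To give a negative answer one needs a ring which stays non-trivial after \emph{any} one relation is imposed on it. We construct such a ring, and then a Lie algebra with the same property.

\subsection{Motivation, objectives, results}\label{motivations}

Rings and algebras need not have an identity element. The \emph{weight} $w(R)$ of a ring, an algebra or a Lie algebra $R$ is the least number of elements that generate $R$ as an ideal. Clearly, $w(R)$ does not increase under passing to a quotient.

The question comes from group theory. Wiegold asked whether every finitely generated perfect group is the normal closure of one element \cite[Problem~5.52]{Kour}. Monod, Ozawa and Thom posed the ring version and related the two problems. They proved that the weight is one for non-zero finite idempotent rings and for free rings on finitely many idempotents \cite{MOT}. Chen and Lodha solved the problem for groups by showing that a free product of non-trivial left-orderable groups is not the normal closure of one element \cite{CL}. Their theorem does not decide the ring question. Indeed, the weight of a group bounds the weight of its augmentation ideal from above, whereas a lower bound is needed. To our knowledge, no finitely generated idempotent ring of weight greater than one was known.

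Our argument has a parallel in the small cancellation theory for rings of Atkarskaya, Kanel-Belov, Plotkin and Rips \cite{AKPR}, \cite{AKPR1}. There, a quotient ring is shown to be non-trivial by means of a filtration. If the relations have long highest parts which interact weakly, then they produce no dependencies at the bottom of the filtration. In that theory one chooses the relations so that this happens. In our problem the relation is arbitrary, so we choose the ring instead. We map it to \emph{two} filtered algebras, in such a way that every element either vanishes in both or is long in one of them.

It then remains to see that one long relation leaves the bottom of the filtration intact. For Lie algebras the highest part of a single relation has no overlaps, and a small cancellation argument applies directly. For associative rings overlaps do occur, and we use a theorem of Makar-Limanov \cite{ML} in place of that argument.

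We prove the following.
\begin{itemize}
\item[$\bullet$] There is a finitely generated idempotent ring of weight exactly two. The same relations give such an algebra over every commutative ring of characteristic zero (Theorem~\ref{main}).

\item[$\bullet$] Over every field there is a finitely generated perfect Lie algebra of weight exactly two (Theorem~\ref{mainlie}).

\item[$\bullet$] In both cases there are finitely presented examples of weight greater than one. In the associative case they can be chosen with a finite Gr\"obner basis without overlaps (Corollary~\ref{fp}).
\end{itemize}

We do not settle the question for associative algebras of positive characteristic, and we do not know whether the weight of finitely generated idempotent rings is bounded.

\subsection{Equations over skew fields, background}\label{background}

Let $D$ be an associative algebra with $1$ over a field $F$, and let $T$ be a letter. We write $D\langle T\rangle$ for the free product $D*_FF[T]$ of algebras with $1$. It is graded by the degree in $T$:
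$$
D\langle T\rangle=D\oplus DTD\oplus DTDTD\oplus\cdots,
$$
and the component of degree $n$ is the $(n+1)$-st tensor power of $D$ over $F$. Hence an embedding $D\to D'$ of $F$-algebras with $1$ induces a degree-preserving embedding $D\langle T\rangle\to D'\langle T\rangle$. For $t\in D$, let $\ev_t\colon D\langle T\rangle\to D$ be the homomorphism which is the identity on $D$ and sends $T$ to $t$.

\begin{defin}
An element of $D\langle T\rangle$ is called \emph{long} if it does not belong to $D$.
\end{defin}

We use the following result. See also \cite{Ko} for another proof.

\begin{theorem}[Makar-Limanov \cite{ML}]\label{ml}
There exists a non-commutative skew field $\Sk$ of characteristic zero, with centre $F$, such that for every long $p\in\Sk\langle T\rangle$ there is $t\in\Sk$ with $\ev_t(p)=0$.
\end{theorem}

We fix such $\Sk$ and $F$. Let $W$ be the Weyl algebra over $F$, with generators $z,\partial$ and the relation
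$$
\partial z-z\partial=1 .
$$
Recall that $W$ is simple and that the monomials $z^i\partial^j$, $i,j\geqslant0$, form a basis of $W$.

\begin{lemma}\label{weyl}
The field $F$ is algebraically closed, and $W$ embeds in $\Sk$ as an $F$-algebra with $1$.
\end{lemma}

Proof. Let $a\in\Sk\setminus F$. Since $1\otimes a-a\otimes1\neq0$, the element $Ta-aT-1$ is long. So there is $t\in\Sk$ with $ta-at=1$. This gives a homomorphism $W\to\Sk$, which is injective because $W$ is simple.

Furthermore, $tf(a)-f(a)t=f'(a)$ for every polynomial $f$ over $F$. As the characteristic is zero, $a$ cannot have a minimal polynomial over $F$. Thus all elements of $\Sk$ that are algebraic over $F$ lie in $F$. By Theorem~\ref{ml}, every non-constant polynomial over $F$ has a root in $\Sk$, and hence in $F$. \eop

From now on we regard $W$ as a subalgebra of $\Sk$.

\subsection{Generators and defining relations for the ring case}\label{relations}

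Let $k$ be a commutative ring with $1$. Denote by $\Fr_k$ the free associative $k$-algebra \emph{without} $1$ on six letters
$$
x_0,\ x_1,\ x_2,\ y_0,\ y_1,\ y_2 .
$$
For triples $a=(a_0,a_1,a_2)$ and $b=(b_0,b_1,b_2)$ put
\begin{align*}
q_0(a,b)&=a_0b_1-a_1b_0,\\
q_1(a,b)&=a_1b_1-a_2b_0,\\
q_2(a,b)&=a_1b_2-a_2b_1 .
\end{align*}
Consider two sets of six polynomials each:
\begin{align*}
\Rel_x&=\{\,x_i-q_i(x,x),\ \ y_i-q_i(x,y)\ \mid\ i=0,1,2\,\},\\
\Rel_y&=\{\,y_i-q_i(y,y),\ \ x_i-q_i(y,x)\ \mid\ i=0,1,2\,\}.
\end{align*}
Let $\Ideal_x$ and $\Ideal_y$ be the ideals of $\Fr_k$ generated by $\Rel_x$ and $\Rel_y$.

\begin{defin}\label{ring}
We put $S_k=\Fr_k/\Ideal_x\Ideal_y$ and $R_k=S_k^2$.
\end{defin}

\begin{lemma}\label{idempotent}
The $k$-algebra $R_k$ is finitely generated and idempotent.
\end{lemma}

Proof. The algebra $R_k$ is spanned by the words of length at least two. Each of them is a product of words of length two or three, so $R_k$ is finitely generated.

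Let $g$ and $h$ be letters. There are quadratic polynomials $q,q'$ with $g-q\in\Rel_x$ and $h-q'\in\Rel_y$. The equality $(g-q)(h-q')=0$ in $S_k$ shows that $gh\in S_k^3$. Hence $S_k^2=S_k^3$. It follows that $S_k^2=S_k^4$, that is, $R_k=R_k^2$. \eop

\begin{lemma}\label{upper}
The elements $x_1^2$ and $y_1^2$ generate $R_k$ as an ideal of $R_k$.
\end{lemma}

Proof. Let $J$ be the ideal of $S_k$ generated by $x_1^2$ and $y_1^2$, and put $Q=S_k/J$. Consider the quotient of $Q$ by the image of $\Ideal_x$. In this quotient $x_1^2=0$, so the operator $\delta\colon s\mapsto x_1s-sx_1$ satisfies $\delta^3=0$. Two of the relations from $\Rel_x$ say that $\delta(x_0)=-x_0$ and $\delta(x_2)=x_2$. Therefore $x_0=x_2=0$. Then $x_1=x_1^2-x_2x_0=0$, and $y_i=q_i(x,y)=0$ for all $i$.

Thus the image of $\Ideal_x$ is the whole of $Q$. By symmetry, so is the image of $\Ideal_y$. Since $\Ideal_x\Ideal_y$ vanishes in $Q$, we get $Q^2=0$. So $J=R_k$. Finally, $R_k$ is an idempotent ideal of $S_k$, whence
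$$
R_k=R_kJR_k\subseteq R_k\,x_1^2\,R_k+R_k\,y_1^2\,R_k .
$$
\eop

\subsection{Two filtrations: long and short relations}\label{filtrations}

In this subsection $k=F$. We define two homomorphisms from $\Fr_F$ to $W\langle T\rangle$:
\begin{align*}
\varphi_x&\colon\quad x_i\mapsto z^i\partial,\qquad y_i\mapsto z^iT,\\
\varphi_y&\colon\quad y_i\mapsto z^i\partial,\qquad x_i\mapsto z^iT .
\end{align*}

\begin{lemma}\label{maps}
Both $\varphi_x$ and $\varphi_y$ factor through $S_F$.
\end{lemma}

Proof. Let $a_i=z^i\partial$ and $b_i=z^ic$, where $c\in W\langle T\rangle$ is arbitrary. Then
\begin{align*}
q_0(a,b)&=(\partial z-z\partial)\,c=b_0,\\
q_1(a,b)&=z\,(\partial z-z\partial)\,c=b_1,\\
q_2(a,b)&=z\,(\partial z-z\partial)\,zc=b_2 .
\end{align*}
Taking $c=\partial$ and $c=T$, we see that $\varphi_x$ vanishes on $\Rel_x$. By symmetry, $\varphi_y$ vanishes on $\Rel_y$. Hence both maps vanish on $\Ideal_x\Ideal_y$. \eop

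Each of the two maps pulls the degree in $T$ back to a filtration of $S_F$. An element lying at the bottom of one filtration may well generate the image of $S_F$ under the corresponding map, as $x_1^2$ does for $\varphi_x$. The key statement is that nothing except the common kernel lies at the bottom of both filtrations.

\begin{lemma}[Main Lemma]\label{mainlemma}
Let $r\in S_F$. If neither $\varphi_x(r)$ nor $\varphi_y(r)$ is long, then $\varphi_x(r)=\varphi_y(r)=0$.
\end{lemma}

Proof. Put $c=\varphi_x(r)$ and $c'=\varphi_y(r)$. By assumption, $c,c'\in W$. For $\lambda\in F$ let $\alpha_\lambda$ be the automorphism of $W$ with $z\mapsto z$ and $\partial\mapsto\partial+\lambda$. The two homomorphisms
$$
\ev_{\partial+\lambda}\circ\varphi_x
\qquad\text{and}\qquad
\alpha_\lambda\circ\ev_{\partial-\lambda}\circ\varphi_y
$$
from $S_F$ to $W$ coincide, because each of them sends $x_i$ to $z^i\partial$ and $y_i$ to $z^i(\partial+\lambda)$. Applying them to $r$, we obtain
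$$
c=\alpha_\lambda(c')\qquad\text{for all }\lambda\in F .
$$
In particular $c=c'$, and $c$ is fixed by every $\alpha_\lambda$.

Write $c=\sum_jc_j(z)\partial^j$ with $c_j(z)\in F[z]$. Comparing the coefficients of $\partial^0$ in $\alpha_\lambda(c)$ and in $c$ gives $\sum_jc_j(z)\lambda^j=c_0(z)$ for all $\lambda\in F$. The field $F$ is infinite, so $c_j=0$ for $j\geqslant1$.

On the other hand, $c=\ev_0(\varphi_x(r))$. The homomorphism $\ev_0\circ\varphi_x$ sends all six letters into the left ideal $W\partial$, and $r$ has no constant term. Hence $c\in W\partial$, that is, $c_0=0$. Therefore $c=c'=0$. \eop

\subsection{Non-triviality of the quotients. The weight of $R_k$}\label{nontriv}

\begin{proposition}\label{kill}
For every $r\in S_F$ there is a homomorphism $\psi\colon S_F\to\Sk$ such that $\psi(r)=0$ and at least one of $\psi(x_0^2)$, $\psi(y_0^2)$ is non-zero.
\end{proposition}

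Proof. Suppose that $\varphi_x(r)$ is long. Then it is also long as an element of $\Sk\langle T\rangle$. By Theorem~\ref{ml}, there is $t\in\Sk$ with $\ev_t(\varphi_x(r))=0$. Put $\psi=\ev_t\circ\varphi_x$. Then $\psi(r)=0$ and $\psi(x_0^2)=\partial^2\neq0$.

If $\varphi_y(r)$ is long, the same argument gives $\psi$ with $\psi(r)=0$ and $\psi(y_0^2)=\partial^2$.

In the remaining case $\varphi_x(r)=0$ by Lemma~\ref{mainlemma}, and we take $\psi=\ev_0\circ\varphi_x$. \eop

\begin{theorem}\label{main}
Let $k$ be a commutative ring with $1$ that contains $\Z$. Then $R_k$ is a finitely generated idempotent $k$-algebra of weight two. In particular, $R_\Z$ is a finitely generated idempotent ring which is not generated by one element as a two-sided ideal.
\end{theorem}

Proof. By Lemmas~\ref{idempotent} and~\ref{upper}, we only have to show that no element $r\in R_k$ generates $R_k$ as an ideal. Assume that $r$ does, and choose a preimage $\tilde r\in\Fr_k$. Then $x_0^2$ and $y_0^2$ belong to the sum of $\Ideal_x\Ideal_y$ and the ideal of $\Fr_k$ generated by $\tilde r$.

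These two memberships are expressed by two identities in $\Fr_k$. The coefficients occurring in them and in $\tilde r$ generate a finitely generated subring $k_0$ of $k$. Since $\Z\subseteq k_0$, the finitely generated $\Q$-algebra $k_0\otimes\Q$ is non-zero. By the Nullstellensatz and Lemma~\ref{weyl}, there is a homomorphism $k_0\to F$ preserving $1$.

Apply this homomorphism to the coefficients. The polynomials of $\Rel_x$ and $\Rel_y$ have integer coefficients and do not change. So we obtain an element $r'\in S_F$ such that both $x_0^2$ and $y_0^2$ belong to the ideal of $S_F$ generated by $r'$. This contradicts Proposition~\ref{kill}. \eop

\subsection{The Lie case: highest words and dependencies}\label{dependencies}

Now let $k$ be an arbitrary field. Let $A$ be a finite-dimensional Lie algebra over $k$, and let $\Let$ be a finite set. Denote by $M$ the free left $U(A)$-module with basis $\Let$, and by $\mathrm{Lie}(M)$ the free Lie algebra on the vector space $M$. The algebra $A$ acts on $\mathrm{Lie}(M)$ by derivations. We form the semidirect product
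$$
P=A\ltimes\mathrm{Lie}(M).
$$
A homomorphism from $A$ to a Lie algebra $L$, together with any map $\Let\to L$, extends to a homomorphism $P\to L$. As before, an element of $P$ is called \emph{long} if it does not belong to $A$.

The counterpart of Theorem~\ref{ml} is the following proposition. It goes back to Shirshov \cite{Sh} and Bokut' \cite{Bo}. We include a proof along the lines of small cancellation, and we borrow the term \emph{layout} from \cite{AKPR}.

\begin{proposition}\label{freiheit}
Let $r\in P$ be long. Then the ideal of $P$ generated by $r$ has zero intersection with $A$.
\end{proposition}

First we fix the notation. Choose a Poincar\'e--Birkhoff--Witt basis of $U(A)$, and order its monomials by degree and then lexicographically. For basis monomials $v,u$, let $v*u$ be the basis monomial obtained by multiplying them as commutative monomials.

The elements $m=uT$, where $u$ is a basis monomial and $T\in\Let$, form a basis of $M$. We call them \emph{letters}. We order them first by $u$ and then by $T$, and we put $\deg m=\deg u$ and $v*m=(v*u)T$. Then $v\cdot m$ is equal to $v*m$ plus a combination of letters of smaller degree. For fixed $v$, the map $m\mapsto v*m$ is strictly increasing. For fixed $m$, the map $v\mapsto v*m$ is injective, and $v*m>m$ if $v\neq1$.

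Words in the letters are ordered by length and then lexicographically. This is a well-ordering, and it is compatible with concatenation. By the Poincar\'e--Birkhoff--Witt theorem, $U(P)$ is a free right $U(A)$-module on the set of all words, including the empty one:
\begin{equation}\label{free}
U(P)=\bigoplus_w\,w\,U(A).
\end{equation}

Write $r=a+r_1+\dots+r_n$, where $a\in A$, the element $r_j\in\mathrm{Lie}(M)$ is a combination of words of length $j$, $n\geqslant1$, and $r_n\neq0$. Let $\ell=m_1m_2\cdots m_n$ be the highest word of $r_n$. We may assume that its coefficient is $1$. For a basis monomial $v$, let $r^v\in P$ be the result of the adjoint action of $v$ on $r$, and put
$$
\ell_v=(v*m_1)\,m_2\cdots m_n .
$$

\begin{lemma}\label{overlaps}
The element $r^v-\ell_v$ is the sum of an element of $A$ and a combination of words smaller than $\ell_v$. The words $\ell_v$ are pairwise different. No non-empty proper suffix of a word $\ell_v$ is a prefix of a word $\ell_u$.
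\end{lemma}

Proof. The action of $A$ preserves both $A$ and the length of words, so for the first statement it is enough to consider $r_n$. Let $m'_1\cdots m'_n\leqslant\ell$ be a word of $r_n$. The monomial $v$ acts on it by the Leibniz rule. One of the resulting terms is $(v*m'_1)m'_2\cdots m'_n$. In all the other terms the first letter has degree less than $\deg v+\deg m'_1\leqslant\deg(v*m_1)$. This proves the first statement. The second one holds because $v\mapsto v*m_1$ is injective.

The highest word of a non-zero homogeneous Lie element is strictly greater than each of its proper cyclic shifts (see \cite{Sh}, or \cite[Chapter~5]{Re} with the opposite order). It follows that $m_i\leqslant m_1$ for all $i$. It also follows that no non-empty proper suffix of $\ell$ is a prefix of $\ell$. Indeed, if $\ell=ws=s'w$ with $w,s,s'$ non-empty, then $ws>ws'$ and $s'w>sw$, so that $s>s'$ and $s'>s$.

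Now suppose that a non-empty proper suffix of $\ell_v$ is a prefix of $\ell_u$. This suffix is also a suffix of $\ell$, so its first letter is at most $m_1$. That letter equals $u*m_1$, whence $u=1$ and $\ell_u=\ell$. We have just seen that this is impossible. \eop

\begin{defin}
Let $w,w'$ be words and let $v$ be a basis monomial. The element $w\,r^v\,w'\in U(P)$ is called a \emph{layout} over the word $w\,\ell_v\,w'$. For a word $X$, we denote by $\Ideal_{<X}$ the right $U(A)$-module generated by all layouts over words smaller than $X$.
\end{defin}

Let $b\in A$. Then $[b,r^v]$ is a combination of elements $r^u$, and $[b,m]$ is a combination of letters for every letter $m$. So $b$ can be moved to the right through a layout, and we obtain the following rule.
\begin{itemize}
\item[$(*)$] If $b\in A$ is inserted into a layout, anywhere outside the factor $r^v$, then the result is a right $U(A)$-combination of layouts over words of the same length.
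\end{itemize}
In particular, the right $U(A)$-module $\Ideal$ generated by all layouts is the two-sided ideal of $U(P)$ generated by $r$.

\begin{lemma}\label{difference}
The difference of two layouts over the same word $X$ belongs to $\Ideal_{<X}$.
\end{lemma}

Proof. The two layouts correspond to two occurrences, of $\ell_v$ and of $\ell_u$, in $X$. All these words have length $n$. By Lemma~\ref{overlaps}, either the occurrences coincide and $v=u$, or they are disjoint. In the first case the layouts are equal.

In the second case we may write $X=w\,\ell_v\,w''\,\ell_u\,w'$. Put $e=r^v-\ell_v$ and $e'=r^u-\ell_u$. Then
$$
w\,r^v\,w''\,\ell_u\,w'-w\,\ell_v\,w''\,r^u\,w'
= w\,e\,w''\,r^u\,w'-w\,r^v\,w''\,e'\,w' .
$$
Expand $e$ and $e'$ as in Lemma~\ref{overlaps}. The words that occur in them give layouts over words smaller than $X$. By $(*)$, their summands from $A$ give right $U(A)$-combinations of layouts over words shorter than $X$. \eop

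Proof of Proposition~\ref{freiheit}. For every word $X$ which contains some $\ell_v$, choose one layout $p_X$ over $X$. By Lemma~\ref{difference} and induction along the well-ordering, the elements $p_X$ generate $\Ideal$ as a right $U(A)$-module. By Lemma~\ref{overlaps},
$$
p_X\in X+\sum_{Y<X}Y\,U(A).
$$
Take a non-zero element $\sum_Xp_Xc_X$ of $\Ideal$, where $c_X\in U(A)$, and let $X$ be the highest word with $c_X\neq0$. In the decomposition~(\ref{free}), this element has the non-zero component $Xc_X$. The word $X$ is not empty. Hence $\Ideal\cap U(A)=0$. Since the ideal of $P$ generated by $r$ is contained in $\Ideal$, the proposition follows. \eop

\subsection{Construction of a perfect Lie algebra of weight two}\label{lie}

We take $A=\slie_3(k)$ and $L=\slie_6(k)$. Both algebras are perfect, and $A$ is generated as an ideal by the matrix unit $E_{12}$. We also need the fact that, over any field $k$, every central extension of $\slie_n(k)$ splits if $n\geqslant5$ (see \cite{KL}).

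Let $\Let$ be a basis of $L$, regarded as a set of symbols, and let $P$ be as in Subsection~\ref{dependencies}. Denote by $B$ the subalgebra of $P$ generated by $A$ and by all elements $[a,T]$ with $a\in A$ and $T\in\Let$. Clearly $B$ is finitely generated, and it is generated by $A$ as an ideal. Since $A=[A,A]$ and
$$
[[a,a'],T]=[a,[a',T]]-[a',[a,T]],
$$
all generators of $B$ belong to $[B,B]$. So $B$ is perfect.

Define $\pi_1,\pi_2\colon P\to L$ as follows. Both maps send a symbol $T\in\Let$ to the corresponding element of $L$. The map $\pi_1$ embeds $A$ as the upper left $3\times3$ block, and $\pi_2$ embeds $A$ as the lower right block. Thus
\begin{equation}\label{disjoint}
\pi_1(A)\cap\pi_2(A)=0 .
\end{equation}
For $s=1,2$, the algebra $\pi_s(B)$ contains $[\pi_s(A),L]$. Therefore it contains all matrix units $E_{ij}$ and $E_{ji}$ with $i\leqslant3<j$. These generate $L$, so $\pi_s(B)=L$. Let $N_s$ be the kernel of $\pi_s$ on $B$.

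\begin{defin}
We put $G=\{(b_1,b_2)\in B\times B\mid\pi_1(b_1)=\pi_2(b_2)\}$.
\end{defin}

Both projections $G\to B$ are surjective. Their kernels are $0\times N_2$ and $N_1\times0$, respectively.

\begin{lemma}\label{perfect}
The Lie algebra $G$ is finitely generated and perfect.
\end{lemma}

Proof. Finite generation is proved as for Mihailova's fibre products of groups \cite{Mi}. The algebra $B$ is finitely generated and $L$ is finitely presented, so $N_1$ is generated as an ideal of $B$ by a finite set $Z$. Let $G'$ be the subalgebra of $G$ generated by $Z\times0$ and by finitely many further elements, chosen so that $G'$ projects onto both factors. Surjectivity of the first projection gives $N_1\times0\subseteq G'$. Surjectivity of the second one then gives $G'=G$.

The algebra $B/[B,N_1]$ is a central extension of $L$, so it is the direct product of $L$ and the abelian algebra $N_1/[B,N_1]$. Since $B$ is perfect, $N_1=[B,N_1]$. Hence
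$$
N_1\times0=[G,N_1\times0]\subseteq[G,G].
$$
The quotient $G/(N_1\times0)\cong B$ is perfect, and therefore so is $G$. \eop

\begin{theorem}\label{mainlie}
Over every field $k$, the Lie algebra $G$ is finitely generated, perfect, and has weight two.
\end{theorem}

Proof. Let $r=(b_1,b_2)$ be a non-zero element of $G$. If both $b_1$ and $b_2$ belonged to $A$, then $\pi_1(b_1)=\pi_2(b_2)=0$ by~(\ref{disjoint}), and $r$ would be zero. So some $b_s$ is long. By Proposition~\ref{freiheit}, the ideal of $B$ generated by $b_s$ does not contain $A$. This ideal is the $s$-th projection of the ideal of $G$ generated by $r$. Hence $r$ does not generate $G$, and $w(G)\geqslant2$.

Now choose $g_1,g_2\in G$ such that the $s$-th coordinate of $g_s$ is $E_{12}\in A$. Let $Q$ be the quotient of $G$ by the ideal generated by $g_1$ and $g_2$. Since $E_{12}$ generates $B$ as an ideal, each of $0\times N_2$ and $N_1\times0$ maps onto $Q$. These two ideals commute, so $Q$ is abelian. It is also perfect, and thus $Q=0$. \eop

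\subsection{Finitely presented examples, algorithmic properties}\label{algorithms}

An algebra that maps onto $R_k$ or onto $G$ has weight at least two. This allows us to pass to finite presentations. In the associative case we can also remove all overlaps between the relations by padding them with long words, as in the construction of Rips for groups \cite{Ri}.

\begin{corollary}\label{fp}
\begin{enumerate}
\item Let $k$ be a commutative ring with $1$ that contains $\Z$. There is a finitely presented idempotent $k$-algebra of weight at least two whose defining relations form a Gr\"obner basis without overlaps. For $k=\Z$ or $k=\Q$ its word problem is solvable.
\item Over every field there is a finitely presented perfect Lie algebra of weight at least two.
\end{enumerate}
\end{corollary}

Proof. Let $g_1,\dots,g_n$ generate $R_k$. Since $R_k=R_k^2$, there are polynomials $f_i$ without constant and linear terms such that $g_i=f_i(g_1,\dots,g_n)$. Let $N$ be the largest of their degrees. Take letters $\xi_1,\dots,\xi_n,a,b$ and put
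$$
v_j=a^2(ba)^{N+j}b^2,\qquad j=1,\dots,n+2 .
$$
Let $\widetilde R$ be the algebra without $1$ generated by these letters, subject to
$$
v_i=\xi_i-f_i(\xi_1,\dots,\xi_n)\quad(1\leqslant i\leqslant n),\qquad
v_{n+1}=a,\qquad v_{n+2}=b .
$$
The relations put every generator into $\widetilde R^2$, so $\widetilde R$ is idempotent. The map $\xi_i\mapsto g_i$, $a\mapsto0$, $b\mapsto0$ defines a surjection $\widetilde R\to R_k$. Hence $w(\widetilde R)\geqslant2$ by Theorem~\ref{main}.

In each $v_j$ the subword $a^2$ occurs only at the beginning, and $b^2$ only at the end. So these words do not overlap, and none of them contains another. Each $v_j$ is longer than all words on the right-hand side of its relation. By the Diamond Lemma \cite{Be}, the non-empty words that contain no $v_j$ form a basis of $\widetilde R$. Repeatedly replacing occurrences of the $v_j$ by the right-hand sides computes the expansion of any element in this basis. This proves the first statement.

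For the second one, write each of finitely many generators of $G$ as a combination of commutators of Lie polynomials in these generators. Take these equalities as defining relations. The resulting Lie algebra is perfect and maps onto $G$, so Theorem~\ref{mainlie} applies. \eop

\end{document}
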